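\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,amsfonts}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\allowdisplaybreaks
\title[Penrose type inequalities in anti-de Sitter space]{Penrose type inequalities for null shells in anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\noindent\textbf{MR(2020) Subject Classification} 53C50, 53C42, 83C57}

\begin{abstract}
In this paper, we use an expanding flow along light rays to prove the sharp Penrose inequality for null shells in anti-de Sitter backgrounds of every dimension at least four, and we determine the case of equality. For flat and hyperbolic horizon topologies the result is complete. For spherical topology it covers all surfaces whose area radius is at least the anti-de Sitter radius.
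\end{abstract}

\maketitle

\section{Introduction}

Penrose \cite{P} found his inequality between mass and horizon area by studying a shell of dust which collapses at the speed of light. In that model the inequality is a statement about surfaces in the background spacetime, and it contains the Minkowski inequality for convex bodies \cite{G1}. We study this model when the cosmological constant is negative. Let $n\ge2$ and let $(N^n,g_N)$ be a closed connected oriented manifold of constant sectional curvature $K=1$, $0$ or $-1$, with $N=\mathbb S^n$ when $K=1$. We write $\omega$ for the volume of $N$. The background $\A^{n+2}(K)$ has the metric
\[
\bar g=-V^2dt^2+V^{-2}dr^2+r^2g_N,\qquad V^2=r^2+K,
\]
where $r\ge0$ when $K=1$; $r>0$ when $K=0$; and $r>1$ when $K=-1$. Its sectional curvature is $-1$, and $\A^{n+2}(1)$ is anti-de Sitter space. We denote the Killing field $\partial_t$ by $T$ and the projection to $N$ by $\pi$.

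Let $M^n$ be a smooth closed connected spacelike immersed submanifold of $\A^{n+2}(K)$ with a future directed null normal field $L$. Let $\underline L$ be the other null normal, with $\ip{L}{\underline L}=2$. We put $h(X,Y)=\ip{\bn_XL}{Y}$ and $H=\operatorname{tr}h$, and we define $\underline H$ in the same way from $\underline L$.

\begin{definition}\label{def}
$M$ is \textbf{null convex} if $h\ge0$. When $K\le0$ we require in addition that $rL(r)>\sqrt{-K}\,|\ip{L}{T}|$ and that $\pi:M\to N$ has degree $\pm1$. The \textbf{shell energy} of $M$ is
\[
\E(M)=-\int_M\underline H\,\ip{L}{T}\,dA .
\]
\end{definition}

The condition $h\ge0$ says that the light rays leaving $M$ in the direction $L$ have no focal points. The two conditions for $K\le0$ say that these rays reach conformal infinity and that $M$ goes once around $N$. After the reflection $t\mapsto-t$ the rays form a collapsing shell. If its density is chosen so that $M$ becomes marginally trapped, its energy is $\E(M)/16\pi$ (see \cite{BW,MS} for the construction).

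We call $\{t=t_0,\ r=R\}$ a \emph{round slice} of radius $R$. Its area and energy are related by the function $\xi$ given by
\begin{equation}\label{xi}
\xi(\omega R^n)=n\omega\,(R^{n+1}+KR^{n-1}).
\end{equation}
The Penrose inequality with negative cosmological constant and general horizon topology was proposed in \cite{G2,ChS}, and in arbitrary dimension in \cite{IO}. For null shells it is the conjecture that every null convex $M$ satisfies
\begin{equation}\label{PI}
\E(M)\ge\xi(|M|).
\end{equation}

In Minkowski spacetime the corresponding problem resisted for five decades. Gibbons \cite{G1} treated surfaces in a hyperplane and Tod \cite{T} treated sections of a light cone. Further classes were handled by Mars and Soria \cite{MS} and by Brendle and Wang \cite{BW}. Very recently Wan and Wang settled the general case.

\begin{theorem}\label{thm:WW}
(see \cite{WW}) Let $M^n$, $n\ge2$, be a smooth closed spacelike submanifold of $\mathbb R^{n+1,1}$ with $h\ge0$. Then
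\[
\E(M)\ge n|\mathbb S^n|^{\frac1n}|M|^{\frac{n-1}{n}} .
\]
\end{theorem}

In anti-de Sitter space, a hypersurface of the static slice $\{t=0\}=\mathbb H^{n+1}$ with mean curvature $H_M$ has $\E(M)=\int_MVH_M\,dA$. Brendle, Hung and Wang \cite{BHW} estimated this integral by the inverse mean curvature flow. Building on their work, de Lima and Gir\~ao obtained the static case of \eqref{PI}.

\begin{theorem}\label{thm:dLG}
(see \cite{dLG}) Let $M\subset\mathbb H^{n+1}$ be a star-shaped and strictly mean convex hypersurface with $|M|=\omega R^n$. Then
\[
\int_MVH_M\,dA\ge n\omega\,(R^{n+1}+R^{n-1}).
\]
\end{theorem}

Ge, Wang, Wu and Xia \cite{GWWX} proved static inequalities of this kind in Kottler spaces. Bengtsson and Jakobsson \cite{BJ} proved the shell inequality in $2+1$ dimensions, where $M$ is a curve. The preprint \cite{O} announces a Penrose inequality for three-dimensional initial data with a spherical anti-de Sitter end, in terms of the minimal enclosing area. To our knowledge, \eqref{PI} for general null convex $M$ has been open for each $K$ and each $n\ge2$. Our main result is the following.

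\begin{theorem}\label{main}
Let $M$ be null convex in $\A^{n+2}(K)$, $n\ge2$. If $K=1$, assume that $|M|\ge\omega$. Then
\[
\E(M)\ge n\omega\left[\Big(\frac{|M|}{\omega}\Big)^{\frac{n+1}{n}}+K\Big(\frac{|M|}{\omega}\Big)^{\frac{n-1}{n}}\right],
\]
and equality holds if and only if $M$ is a round slice.
\end{theorem}

No symmetry, star-shapedness, bound on $\nabla t$ or sign of $\underline H$ is assumed. Theorem \ref{main} settles \eqref{PI} for $K=0$ and $K=-1$. For $K=1$ it settles \eqref{PI} for all black holes at or above the Hawking--Page radius $R=1$ \cite{HP}. We do not prove \eqref{PI} when $K=1$ and $|M|<\omega$. In that range we obtain a different inequality, which is sharp on the small round slices.

\begin{theorem}\label{small}
Let $M$ be null convex in $\A^{n+2}(1)$, and scale $L$ so that $\ip{L}{T}^2-\ip{\bn_LT}{\bn_LT}=1$. Then, for every $0<a\le1$,
\[
\E(M)\ge2na|M|+(1-a^2)\int_M|\ip{L}{T}|\,H\,dA,
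\]
and equality holds if and only if $M$ is a round slice of radius $a$. In particular $\E(M)\ge2n|M|$.
\end{theorem}

Our argument resembles the scheme by which Chen and Sun \cite{CS} proved Alexandrov--Fenchel inequalities in the sphere. They differentiate the comparison function along the round solutions, move a general hypersurface to the equator by an expanding flow, and replace the identities valid on spheres by inequalities between symmetric functions of the curvatures. The equator is present here too: for $K=1$ the metric $V^{-2}\bar g$ is that of $\mathbb R\times\mathbb S^{n+1}_+$, and the equator is conformal infinity. Their inverse curvature flow is not at our disposal in codimension two. We move $M$ along its light rays instead, following a family of sections chosen so that solid angle is a constant multiple of area wherever $h=0$. The total solid angle is conserved, and it can be evaluated at the equator. We combine the resulting inequality with a Minkowski type formula whose coefficients come from the tangent line of $\xi$. Flows along the shell go back to Ludvigsen and Vickers \cite{LV} (see also \cite{MS}), and Minkowski formulas built on the two-form $r\,dt\wedge dr$ are due to Wang, Wang and Zhang \cite{WWZ}. Theorems \ref{thm:WW} and \ref{thm:dLG} are not used.

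The paper has three further sections. Section 2 collects the identities satisfied by a null convex submanifold and the properties of $\xi$. In Section 3 we construct the flow and derive an integral inequality from it. In Section 4 we establish the Minkowski type formula and prove Theorems \ref{main} and \ref{small}.

\section{Setting and basic identities}

Put $\Phi=r^2/2$ and $Q(X,Y)=\ip{\bn_XT}{Y}$. The one-form dual to $T$ is $-V^2dt$, so
\begin{equation}\label{Q}
Q=r\,dt\wedge dr,\qquad \bn_XT=V^{-2}\big(X(\Phi)T-\ip{X}{T}\bn\Phi\big).
\end{equation}
Like every Killing field in constant curvature $-1$, $T$ satisfies
\begin{equation}\label{Kill}
\bn^2_{X,Y}T=\ip{X}{Y}T-\ip{T}{Y}X .
\end{equation}
The vector $\bn_LT$ is orthogonal to $L$. Hence along $M$ we may write
\[
\bn_LT=q+\alpha L\quad(q\in TM),\qquad b=|q|,\qquad\gamma=-\ip{L}{T}>0,\qquad\tau=L(\Phi).
\]
By \eqref{Q}, $b^2V^2=\gamma^2r^2-\tau^2$. Thus $V^2(\gamma^2-b^2)=\tau^2+K\gamma^2$, which is positive by Definition \ref{def}. Neither null convexity nor $\E(M)$ depends on the scaling of $L$, and from now on we scale $L$ so that $\gamma^2-b^2=1$. Then
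\begin{equation}\label{alg}
\gamma^2=1+b^2,\qquad r^2=\tau^2+Kb^2,\qquad V^2=\tau^2+K\gamma^2,\qquad b^2V^2=\gamma^2r^2-\tau^2 .
\end{equation}
Let $T^\top=-V^2\nabla t$ be the part of $T$ tangent to $M$, and define $z$ by $T^\top=\tau q-\gamma z$. Since $\ip{\bn_LT}{T}=-\tau$,
\begin{equation}\label{alpha}
\alpha=\gamma^{-1}\big(\tau+\ip{q}{T^\top}\big)=\gamma\tau-\ip{q}{z}.
\end{equation}
We also regard $h$ as an endomorphism. Let $e=q/b$ where $b>0$, and let $e$ be any measurable unit tangent field where $b=0$. We split $H$ into the two nonnegative parts
\[
H_\parallel=h(e,e),\qquad H_\perp=H-H_\parallel .
\]

\begin{lemma}\label{der}
For $X$ tangent to $M$,
\[
\nabla_Xq=\gamma X-\alpha\,hX-h(X,q)z,\qquad\nabla\gamma=q-\tau\,hq,\qquad\nabla\tau=z+K\gamma\,hq .
\]
Consequently, if $F$ is a smooth function of $(\tau,b^2)$, then
\begin{equation}\label{chain}
\ip{\nabla F}{q}=F_\tau\big(\ip{q}{z}+K\gamma b^2H_\parallel\big)+\gamma bF_b\,(1-\tau H_\parallel).
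\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Q}, $V^2q=\tau T^\top+\gamma\nabla\Phi$. With \eqref{alg} this gives $\nabla\Phi=K\gamma q+\tau z$. Using \eqref{Q} again, we find for tangent $X,Y$ that
\[
Q(X,Y)=\ip{z}{X}\ip{q}{Y}-\ip{q}{X}\ip{z}{Y}.
\]
Define a one-form $\zeta$ by $\bn_XL=hX+(\zeta(X)-h(X,z))L$. We differentiate $\ip{q}{Y}=Q(L,Y)$ and $\gamma=-\ip{L}{T}$. By \eqref{Kill} and $\ip{L}{\bn_XY}=-h(X,Y)$,
\begin{align*}
\nabla_Xq&=\gamma X-\alpha\,hX-h(X,q)z+\zeta(X)q,\\
X(\gamma)&=\ip{q}{X}-\tau h(X,q)+\gamma\zeta(X).
\end{align*}
In view of \eqref{alpha}, $0=\frac12X(\gamma^2-b^2)=\zeta(X)$. This proves the first two formulas. Next, differentiating $\tau=-\ip{\bn_LT}{T}$ gives
\begin{align*}
X(\tau)&=-\gamma\ip{X}{T}+(\bn_XL)(\Phi)-Q(X,q+\alpha L)\\
&=\ip{-\gamma\tau q+\gamma^2z}{X}+K\gamma h(X,q)-\ip{b^2z-\gamma\tau q}{X},
\end{align*}
which is the third. Finally \eqref{chain} follows from $\nabla b^2=2\gamma\nabla\gamma$.
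\end{proof}

The next formula is well known (compare \cite{G1,MS}). It removes $\underline H$ from the problem.

\begin{lemma}\label{energy}
$\displaystyle\E(M)=\int_M\frac H\gamma\big(V^2+|T^\top|^2\big)dA$.
\end{lemma}

\begin{proof}
We have $T=T^\top+\frac12\ip{T}{\underline L}L-\frac\gamma2\underline L$. Taking the square gives $\gamma\ip{T}{\underline L}=V^2+|T^\top|^2$. The trace of $\bn T$ over $TM$ vanishes, so $2\dv T^\top+\ip{T}{\underline L}H-\gamma\underline H=0$. Now integrate.
\end{proof}

We now move $M$ along its rays. For a smooth function $\varphi\ge0$ on an open part of $M$, let $X_\varphi=\exp(\varphi L)$, and extend $L$ as the velocity of the rays. We identify the tangent spaces of all these sections with $L^\perp/L$ by parallel transport.

\begin{lemma}\label{sections}
$X_\varphi$ is a spacelike immersion with null normal $L$. It satisfies
\[
dX_\varphi=I+\varphi h,\qquad h_\varphi=h(I+\varphi h)^{-1},\qquad\tau_\varphi=\tau+\varphi,
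\]
and $\gamma$, $q$ are unchanged. Moreover, $M$ can be oriented so that on each such section, wherever $r>0$,
\begin{equation}\label{angle}
\pi^*dv_N=r^{-n-1}\alpha\,dA .
\end{equation}
\end{lemma}

\begin{proof}
The variation fields of the rays are Jacobi fields $J$ orthogonal to $L$. In constant curvature they satisfy $J''=0$. Since $J(0)=X$ and $J'(0)=hX$ modulo $L$, the first two formulas follow. The function $\gamma$ is constant on rays because $T$ is Killing. By \eqref{Kill}, $\bn_L\bn_LT=\gamma L$. Hence $q$ is parallel modulo $L$, and $L(\tau)=-L\ip{\bn_LT}{T}=\gamma^2-b^2=1$. When $K\le0$ we have $\tau>0$, so $r$ increases along the rays and they stay in $\A^{n+2}(K)$.

By \eqref{Q}, the Hodge dual of $Q$ is $\pm r^{n+1}\pi^*dv_N$. Its restriction to a section is $\pm\frac12Q(L,\underline L)\,dA=\pm\alpha\,dA$. The sign depends only on the orientation of the frame $(L,\underline L,e_1,\dots,e_n)$, where $e_1,\dots,e_n$ is an oriented tangent frame. By continuity this orientation does not change as $\varphi$ is deformed to $0$.
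\end{proof}

Finally we look at the round slices. Let $\J=(0,\infty)$ if $K=0$ and $\J=[1,\infty)$ if $K=\pm1$. For $R\in\J$ put
\begin{equation}\label{const}
S=R+\frac KR,\qquad\delta=R-\frac KR,\qquad c=nS+\delta,\qquad\Lambda=\delta R^n .
\end{equation}
These numbers are nonnegative, and $S^2=\delta^2+4K$. Differentiating \eqref{xi} along the family of round slices, we get
\begin{equation}\label{tangent}
\xi'(\omega R^n)=c,\qquad\xi(\omega R^n)=c\,\omega R^n-\Lambda\omega .
\end{equation}

\begin{lemma}\label{profile}
For $x,R\in\J$ we have $c-\Lambda x^{-n}\le n(x+K/x)$, with equality only if $x=R$.
\end{lemma}

\begin{proof}
The function $\xi'(\omega x^n)=(n+1)x+(n-1)K/x$ is strictly increasing on $\J$. Hence $\xi(\omega x^n)>c\,\omega x^n-\Lambda\omega$ for $x\ne R$, by \eqref{tangent}.
\end{proof}

\section{An expanding null flow and applications}

In this section we carry $M$ to conformal infinity and deduce an upper bound for a weighted area. The flow is described by two explicit functions.

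\subsection{Two auxiliary functions}

For $b\ge0$ write $b=\sinh\beta$, $\gamma=\cosh\beta$, and set
\[
f(b)=n\int_0^1\frac{u^{n-1}\,du}{\sqrt{1+b^2u^2}},\qquad p(b)=n-(n-1)\gamma f,\qquad m=\frac{n-1}{n+1}.
\]
Thus $f(0)=p(0)=1$ and $b^nf=n\int_0^\beta\sinh^{n-1}x\,dx$. Differentiation gives
\begin{equation}\label{fode}
\gamma(nf+bf_b)=n,\qquad\gamma(f+bf_b)=p,\qquad\frac{d}{d\beta}\Big(\frac{b^np}{\gamma}\Big)=\frac{nb^{n-1}}{\gamma^2}.
\end{equation}
In particular $p>0$.

\begin{lemma}\label{f}
The function $f$ is strictly decreasing, $\gamma f$ is increasing, and $(1+\gamma)f$ and $\gamma^mp$ are nonincreasing. In particular
\[
\frac1\gamma\le f\le\frac2{1+\gamma},\qquad0<p\le\gamma^{-m}.
\]
\end{lemma}

\begin{proof}
The first two claims can be read from the integral. For the others we use the monotone l'H\^opital rule: if $u(0)=v(0)=0$, $v'>0$ and $u'/v'$ is nonincreasing, then $u/v$ is nonincreasing. Primes denote $d/d\beta$. For $u=b^nf$ and $v=(\gamma-1)b^{n-2}$,
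\[
\frac uv=(1+\gamma)f,\qquad\frac{u'}{v'}=n\Big(1+\frac{(n-2)\gamma}{1+\gamma}\Big)^{-1}.
\]
For $u=b^np/\gamma$ and $v=b^n\gamma^{-1-m}$,
\[
\frac uv=\gamma^mp,\qquad\frac{u'}{v'}=\frac{(n+1)\gamma^m}{(n-1)\gamma^2+2}.
\]
Both quotients $u'/v'$ are nonincreasing in $\gamma\ge1$.
\end{proof}

We now regard $\tau$ and $b\ge0$ as independent variables, with $\gamma,r,V$ given by \eqref{alg}. Let $\D$ be the set $\{b>0\text{ or }\tau>0\}$ if $K=1$, the set $\{\tau>0\}$ if $K=0$, and the set $\{\tau>\gamma\}$ if $K=-1$. On $\D$ define
\[
G(\tau,b)=n\int_\tau^\infty(x^2+Kb^2)^{-\frac{n+1}2}dx,\qquad\rho=\Big(\frac fG\Big)^{\frac1n}.
\]
These are smooth functions of $(\tau,b^2)$. When $K=1$, $\rho$ extends continuously by $0$ to $\{b=0,\ \tau\le0\}$. So $\rho$ is a continuous function on $M$ in all cases. Since $G$ is homogeneous of degree $-n$,
\begin{equation}\label{Gode}
G_\tau=-nr^{-n-1},\qquad nG+bG_b=n\tau r^{-n-1}.
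\end{equation}

\begin{lemma}\label{G}
The following hold on $\D$.
\begin{enumerate}
\item If $K\ge0$, then $G\ge r^{-n}$ and $\tau G\le r^{1-n}$.
\item If $K=-1$, then $G=r^{-n}f(b/r)$ and $\rho>1$.
\item In all cases $\tau G\le\gamma fr^{1-n}$. Also $\rho=r=\tau$ if $b=0$, and $\rho<r$ if $b>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y=\sqrt{x^2+Kb^2}$, so that $dy=(x/y)\,dx$. Let $K\ge0$. On $x>0$ the quotient $x/y$ is nondecreasing and at most $1$. Therefore $G\ge n\int_r^\infty y^{-n-1}dy=r^{-n}$, and $G\le(r/\tau)r^{-n}$ when $\tau>0$. This proves (1). For $K=-1$ the substitution $y=r/u$ gives the formula in (2). Here $r>1$ and $b^nf$ is strictly increasing, so $\rho>1$. Statement (3) follows from (1), (2) and the monotonicity of $f$ and $\gamma f$; for $K=-1$ note that $\tau/r=\sqrt{1+(b/r)^2}$.
\end{proof}

\subsection{The flow to the equator}

Fix $s>0$. On $\D$ the function $\rho$ is strictly increasing in $\tau$ and tends to $\infty$. Let $\mu=\mu_s(b)$ be the solution of $\rho(\mu,b)=s$. It can fail to exist only if $K=1$ and $\rho(\cdot,b)>s$ everywhere, and then we put $\mu=-\infty$. The function $\mu$ is continuous with values in $[-\infty,\infty)$, and it is smooth in $b^2$ where it is finite. There we also set
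\[
r_s=\sqrt{\mu^2+Kb^2},\qquad\nu=\nu_s(b)=\gamma s^nr_s^{1-n}.
\]
Our flow is the family of Lipschitz maps
\begin{equation}\label{flow}
X_s=\exp(\varphi_sL),\qquad\varphi_s=\max\{\mu_s(b)-\tau,\,0\}.
\end{equation}
A point of $M$ rests until $s$ reaches its value of $\rho$, and afterwards it moves along its ray so that $\rho=s$. Round slices evolve through round slices.

\begin{proposition}\label{propflow}
Let $M$ be null convex. For every $s>0$ we have $\tau<\mu\le\nu$ on $\{\rho<s\}$, and
\begin{equation}\label{flowineq}
s^{-n}\int_{\{\rho<s\}}\big(1+(\mu-\tau)H_\perp+(\nu-\tau)H_\parallel\big)dA+\int_{\{\rho\ge s\}}r^{-n-1}\alpha\,dA\le\omega .
\end{equation}
Moreover $\int_M\gamma\det h\,dA=\omega$. In particular $h$ is positive definite somewhere.
\end{proposition}

\begin{proof}
On the image of $X_s$ we have $\rho\ge s$, and hence $r>0$. So $\pi\circ X_s:M\to N$ is Lipschitz, and its degree does not depend on $s$. Write $(\pi\circ X_s)^*dv_N=j_s\,dA$. Almost everywhere on $\{\rho\ge s\}$ both $\varphi_s$ and $d\varphi_s$ vanish, and there $j_s=r^{-n-1}\alpha$ by \eqref{angle}.

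On the open set $\{\rho<s\}$ the map $X_s$ is smooth, with $\varphi=\mu-\tau>0$. Lemma \ref{G}(3) at the point $(\mu,b)$ gives $\mu\le\nu$. Apply $b\frac{d}{db}$ to the relation $G(\mu,b)=s^{-n}f$. By \eqref{fode} and \eqref{Gode},
\[
\gamma(\mu-b\mu_b)=s^{-n}r_s^{n+1}.
\]
Lemma \ref{der} is local, so it holds on the new section, where $\tau_\varphi=\mu(b)$. Applying \eqref{chain} there to $\tau_\varphi-\mu=0$ gives
\[
\ip{q}{z_\varphi}=\gamma b\mu_b\big(1-\mu h_\varphi(e,e)\big)-K\gamma b^2h_\varphi(e,e).
\]
Thus, by \eqref{alpha},
\begin{align*}
\alpha_\varphi&=\gamma(\mu-b\mu_b)\big(1-\mu h_\varphi(e,e)\big)+\gamma r_s^2h_\varphi(e,e)\\
&=s^{-n}r_s^{n+1}\big(1+(\nu-\mu)h_\varphi(e,e)\big).
\end{align*}
Lemma \ref{sections} now yields
\begin{equation}\label{js}
\begin{split}
s^nj_s&=\det(I+\varphi h)\big(1+(\nu-\mu)h_\varphi(e,e)\big)\\
&=\det\big(I+h\,[\varphi I+(\nu-\mu)e\otimes e]\big).
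\end{split}
\end{equation}
Since $h\ge0$, we have $\det(I+\varphi h)\ge1+\varphi H$ and $\det(I+\varphi h)\,h_\varphi\ge h$. Therefore
\begin{equation}\label{jlow}
s^nj_s\ge1+(\mu-\tau)H_\perp+(\nu-\tau)H_\parallel>0\qquad\text{on }\{\rho<s\}.
\end{equation}

For large $s$ the set $\{\rho<s\}$ is all of $M$. Then $\pi\circ X_s$ is an orientation preserving covering, by \eqref{jlow}. Its degree is $1$: for $K=1$ because $\mathbb S^n$ is simply connected, and for $K\le0$ by Definition \ref{def}. Hence $\int_Mj_s\,dA=\omega$ for every $s$, and \eqref{flowineq} follows.

Finally, $\tau^nG\to1$ as $\tau\to\infty$, uniformly for bounded $b$. So $\mu/s\to f^{-1/n}$ and $\nu/\mu\to\gamma f$ as $s\to\infty$. By \eqref{js}, $j_s\to\gamma\det h$ uniformly on $M$.
\end{proof}

\section{A Minkowski type formula and applications}

In this section we add a divergence to the energy density of Lemma \ref{energy} and compare the result with \eqref{flowineq}. For a smooth function $F$ of $(\tau,b^2)$ put
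\begin{align*}
P_\perp[F]&=\frac1\gamma\Big(V^2-\tau F-\frac{b^2F^2}4\Big),\\
P_\parallel[F]&=\frac{V^2}\gamma-\gamma\tau(F+bF_b)+K\gamma b^2F_\tau .
\end{align*}

\begin{proposition}\label{mink}
At each point of $M$ where $F$ is defined,
\begin{align*}
\frac H\gamma\big(V^2+|T^\top|^2\big)+\dv(Fq)\ \ge\ &\gamma(nF+bF_b)+F_\tau\ip{q}{z}\\
&+\frac1\gamma h(T^\top,T^\top)+P_\perp[F]H_\perp+P_\parallel[F]H_\parallel .
\end{align*}
\end{proposition}

\begin{proof}
Let $\mathcal N=HI-h\ge0$ be the first Newton tensor of $h$. By Lemma \ref{der} and \eqref{alpha},
\[
\dv q=n\gamma-\alpha H-h(q,z)=n\gamma-\frac\tau\gamma H_\perp-\gamma\tau H_\parallel-\frac1\gamma\mathcal N(q,T^\top).
\]
Combine this with \eqref{chain}, and use $\mathcal N(q,q)=b^2H_\perp$. The difference of the two sides is then
\[
\frac1\gamma\,\mathcal N\Big(T^\top-\frac F2q,\ T^\top-\frac F2q\Big)\ge0 .\qedhere
\]
\end{proof}

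Fix $R\in\J$, and let $S,\delta,c,\Lambda$ be as in \eqref{const}. We shall use
\[
F^+=\frac1n(cf-\Lambda G)\quad\text{on }\{\rho\ge R\},\qquad F^-=Sf\quad\text{on }\{\rho<R\}.
\]
The two functions agree where $\rho=R$. By \eqref{alpha}, \eqref{fode} and \eqref{Gode},
\begin{equation}\label{zero}
\gamma(nF+bF_b)+F_\tau\ip{q}{z}=
\begin{cases}c-\Lambda r^{-n-1}\alpha,&F=F^+,\\ c-\delta,&F=F^-,\end{cases}
\end{equation}
and
\begin{equation}\label{Ppar}
nP_\parallel[F^+]=\frac{nV^2}\gamma-c\tau p+\Lambda\gamma\big(nr^{1-n}-(n-1)\tau G\big).
\end{equation}
The next three lemmas show that the coefficients of $H_\perp$ and $H_\parallel$ have the right sign. They concern only the real variables $\tau$ and $b$.

\begin{lemma}\label{perp}
If $(\tau,b)\in\D$ and $\rho\ge R$, then $P_\perp[F^+]\ge0$. Equality forces $b=0$ and $\tau=R$.
\end{lemma}

\begin{proof}
By \eqref{alg}, $\gamma r\ge|\tau|$ and
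\[
\gamma V^2P_\perp[F]=\Big(V^2-\frac{\gamma r+\tau}2F\Big)\Big(V^2+\frac{\gamma r-\tau}2F\Big).
\]
Also $\gamma r+\tau>0$ on $\D$. Since $nF^+=f(c-\Lambda\rho^{-n})$, Lemma \ref{profile} gives
\[
0\le Sf\le F^+\le f\,(\rho+K/\rho),
\]
and the last inequality is strict unless $\rho=R$. So it is enough to prove that
\begin{equation}\label{goal}
f\Big(\rho+\frac K\rho\Big)\le\frac{2V^2}{\gamma r+\tau},\qquad\text{with strict inequality if }b>0 .
\end{equation}
For $b=0$ the two sides are equal. Let $b>0$. If $K\ge0$, then $f\le2/(1+\gamma)$, $\rho+K/\rho<r+K/r=V^2/r$ and $\tau\le r$. This gives \eqref{goal}.

Let $K=-1$. We fix $b=\sinh\beta$ and use as variable the number $\vartheta\in(0,\beta)$ given by $\sinh\vartheta=\hat b=b/r$. We write $\hat\gamma,\hat f,\hat p$ for the values of $\gamma,f,p$ at $\hat b$. Then
\[
\tau=r\hat\gamma,\qquad\rho^n=\frac{b^nf}{\hat b^n\hat f},\qquad\frac{d\log\rho}{d\vartheta}=-\frac1{\hat b\hat f},\qquad\frac{2bV^2}{\gamma r+\tau}=\frac{2(\gamma-\hat\gamma)}{\hat b}.
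\]
We have to show that $u=2(\gamma-\hat\gamma)/\hat b-bf(\rho-\rho^{-1})$ is positive. It vanishes at $\vartheta=\beta$. We know that $1<\rho<r$, and Lemma \ref{f} gives $f/\hat f\le(1+\hat\gamma)/(1+\gamma)$. Hence
\begin{align*}
-\frac{du}{d\vartheta}&=\frac{2(\gamma\hat\gamma-1)}{\hat b^2}-\frac{rf}{\hat f}\big(\rho+\rho^{-1}\big)\\
&\ge\frac{2(\gamma\hat\gamma-1)}{\hat b^2}-\frac{1+\hat\gamma}{1+\gamma}\cdot\frac{b^2+\hat b^2}{\hat b^2}
=\frac{(\hat\gamma-1)(\gamma-\hat\gamma)(\gamma+\hat\gamma+2)}{(1+\gamma)\hat b^2}>0 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{par}
$P_\parallel[F^+]\ge0$ on $\D$.
\end{lemma}

\begin{proof}
Case 1. $K\ge0$. Put $y=\gamma^{-m}$. By \eqref{Ppar}, Lemma \ref{f} and Lemma \ref{G}(1),
\[
nP_\parallel[F^+]\ge\frac{nV^2}\gamma-cy|\tau|+\delta\gamma R^nr^{1-n}.
\]
Since $\gamma^{n-1}y^{n+1}=1$, the inequality of arithmetic and geometric means gives
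\[
\gamma R^nr^{1-n}+(n-1)yr\ge nR(\gamma y^{n-1})^{\frac1n}=nR\gamma y^2 .
\]
Let $\theta=(n-1)\delta/(2nR)$. Then $0\le\theta\le\frac{n-1}{2n}\le m$ and $c=2nR(1-\theta)$. So
\[
P_\parallel[F^+]\ge\frac{V^2}\gamma+\delta R\gamma y^2-2Ry\big((1-\theta)|\tau|+\theta r\big).
\]
Now use $2Ryx\le x^2/\gamma+R^2\gamma y^2$ for $x=|\tau|$ and for $x=r$. Since $\delta R=R^2-K$, \eqref{alg} yields
\[
P_\parallel[F^+]\ge K\big((1-\theta)\gamma+\theta\gamma^{-1}-\gamma^{1-2m}\big)\ge K\big(\gamma^{1-2\theta}-\gamma^{1-2m}\big)\ge0 .
\]

Case 2. $K=-1$. If $b=0$, then $P_\parallel[F^+]=V^2-\tau F^+\ge0$ by Lemma \ref{profile}. Let $b>0$, and keep the notation of the preceding proof. By Lemma \ref{G}(2), $nr^{1-n}-(n-1)\tau G=r^{1-n}\hat p$. Define $\sigma$ and $\lambda$ by
\[
\sigma=\frac\tau\gamma=\frac{\tanh\beta}{\tanh\vartheta},\qquad\lambda^n=\frac{\sigma r^{n-1}p}{\hat p}=\frac{b^np/\gamma}{\hat b^n\hat p/\hat\gamma}.
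\]
Both equal $1$ at $\vartheta=\beta$. By \eqref{fode},
\[
\frac{d\log\sigma}{d\vartheta}=-\frac1{\hat b\hat\gamma},\qquad\frac{d\log\lambda}{d\vartheta}=-\frac1{\hat b\hat\gamma\hat p}.
\]
As $\hat p\le1$, it follows that $\lambda\ge\sigma\ge1$. By \eqref{Ppar} and Lemma \ref{profile},
\[
P_\parallel[F^+]=\frac{V^2}\gamma-\frac{\tau p}n(c-\Lambda\lambda^{-n})\ge\tau v,\qquad v=\sigma-\sigma^{-1}-p(\lambda-\lambda^{-1}).
\]
Here $v=0$ at $\vartheta=\beta$, and
\[
-\hat b\hat\gamma\frac{dv}{d\vartheta}=\sigma+\sigma^{-1}-\frac p{\hat p}\big(\lambda+\lambda^{-1}\big).
\]
Lemma \ref{f} gives $(p/\hat p)^{n+1}\le(\hat\gamma/\gamma)^{n-1}\le1$. Hence $(p/\hat p)\lambda^{-1}\le\sigma^{-1}$, and
\[
\Big(\frac p{\hat p}\lambda\Big)^n=\sigma r^{n-1}\Big(\frac p{\hat p}\Big)^{n+1}\le\sigma\Big(\frac{r\hat\gamma}\gamma\Big)^{n-1}=\sigma^n .
\]
So $dv/d\vartheta\le0$, and $v\ge0$ on $(0,\beta)$.
\end{proof}

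On $\{\rho<R\}$ the coefficients $P_\perp[F^-]$ and $P_\parallel[F^-]$ can be negative. The flow supplies what is missing. With $\mu=\mu_R(b)$ and $\nu=\nu_R(b)$, put
\[
\tilde P_\perp=P_\perp[F^-]+\delta(\mu-\tau),\qquad\tilde P_\parallel=P_\parallel[F^-]+\delta(\nu-\tau).
\]

\begin{lemma}\label{inner}
At each point of $M$ with $\rho<R$ we have $\tilde P_\perp>0$ and $\tilde P_\parallel\ge0$.
\end{lemma}

\begin{proof}
Fix $b$ at its value at the given point. Both expressions are strictly convex quadratic polynomials in $\tau$:
\begin{align*}
\tilde P_\perp&=\frac{\tau(\tau-Sf)}\gamma+K\gamma-\frac{S^2b^2f^2}{4\gamma}+\delta(\mu-\tau),\\
\tilde P_\parallel&=\frac{\tau(\tau-S\gamma p)}\gamma+K\gamma+\delta(\nu-\tau).
\end{align*}
At $\tau=\mu$ we have $F^+=F^-$, $\Lambda G=\delta f$ and $\Lambda\gamma r^{1-n}=\delta\nu$. By \eqref{Ppar}, the values of the two polynomials at $\mu$ are therefore $P_\perp[F^+]$ and $P_\parallel[F^+]$. These are nonnegative by Lemmas \ref{perp} and \ref{par}. If the vertex $\tau_*$ of one of the polynomials satisfies $\tau_*\ge\mu$, then that polynomial is positive for $\tau<\mu$.

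Suppose instead that $\tau_*<\mu$. We use $S^2=\delta^2+4K$. For $\tilde P_\parallel$ the vertex is $\tau_*=\gamma(Sp+\delta)/2$, and since $\mu\le\nu$ the minimum is
\[
\frac{\gamma S^2}4(1-p^2)+\delta(\nu-\tau_*)\ge0 .
\]
For $\tilde P_\perp$ the vertex is $\tau_*=(Sf+\gamma\delta)/2$, and the minimum is
\[
\frac{\gamma S^2}4(1-f^2)+\delta(\mu-\tau_*).
\]
Here $b>0$, because $b=0$ would give $\tau_*=R=\mu$. So $f<1$, and the minimum is positive since $S+\delta=2R>0$.
\end{proof}

We record one more lemma, for the case of equality.

\begin{lemma}\label{rigid}
Let $U\subset M$ be the set where $h$ is positive definite, and let $a>0$. If $T^\top=0$, $b=0$ and $\tau=a$ almost everywhere on $U$, then $M$ is a round slice of radius $a$.
\end{lemma}

\begin{proof}
The set $U$ is open, so the three equations hold on all of it. There $\gamma=1$ and $\alpha=a$, and Lemma \ref{der} gives $0=\nabla q=I-ah$. Hence $U$ is closed. It is nonempty by Proposition \ref{propflow}, so $U=M$. Thus $t$ is constant and $r=a$. Then $M$ covers a round slice, and the degree is $1$ as in the proof of Proposition \ref{propflow}.
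\end{proof}

We are ready to prove the two theorems.

\begin{proof}[Proof of Theorem \ref{main}]
Write $|M|=\omega R^n$.

Case 1. $R\in\J$. Let $F=\frac1n\big(cf-\Lambda f\max\{\rho,R\}^{-n}\big)$. This is a Lipschitz function on $M$. It equals $F^-$ on the open set $\{\rho<R\}$. On $\{\rho\ge R\}$ it equals $F^+$, and $\nabla F=\nabla F^+$ almost everywhere there. Since $\int_M\dv(Fq)\,dA=0$, Lemma \ref{energy}, Proposition \ref{mink} and \eqref{zero} give
\begin{align*}
\E(M)\ge{}&c|M|-\Lambda\Big(R^{-n}\int_{\{\rho<R\}}dA+\int_{\{\rho\ge R\}}r^{-n-1}\alpha\,dA\Big)\\
&+\int_M\frac{h(T^\top,T^\top)}\gamma\,dA+\int_{\{\rho\ge R\}}\big(P_\perp[F^+]H_\perp+P_\parallel[F^+]H_\parallel\big)dA\\
&+\int_{\{\rho<R\}}\big(P_\perp[F^-]H_\perp+P_\parallel[F^-]H_\parallel\big)dA .
\end{align*}
As $\Lambda\ge0$, we may insert \eqref{flowineq} with $s=R$. By \eqref{tangent}, $c|M|-\Lambda\omega=\xi(|M|)$. We obtain
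\begin{equation}\label{final}
\begin{split}
\E(M)-\xi(|M|)\ge{}&\int_M\frac{h(T^\top,T^\top)}\gamma\,dA+\int_{\{\rho<R\}}\big(\tilde P_\perp H_\perp+\tilde P_\parallel H_\parallel\big)dA\\
&+\int_{\{\rho\ge R\}}\big(P_\perp[F^+]H_\perp+P_\parallel[F^+]H_\parallel\big)dA .
\end{split}
\end{equation}
Every term on the right is nonnegative by Lemmas \ref{perp}, \ref{par} and \ref{inner}. This proves the inequality.

If equality holds, every integrand in \eqref{final} vanishes almost everywhere. Where $h$ is positive definite we have $H_\perp>0$, because $n\ge2$. By Lemmas \ref{perp} and \ref{inner}, almost every such point has $T^\top=0$, $b=0$ and $\tau=R$. So $M$ is a round slice by Lemma \ref{rigid}. Conversely, round slices give equality by \eqref{xi}.

Case 2. $R\notin\J$. Under our hypotheses this means $K=-1$ and $R<1$. Then $\xi(|M|)<0\le\E(M)$ by Lemma \ref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
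Take $F=2af$ on all of $M$. By \eqref{fode}, $\gamma(nF+bF_b)=2na$, and
\begin{align*}
P_\perp[F]&=\gamma^{-1}(\tau-af)^2+\gamma(1-a^2f^2),\\
P_\parallel[F]&=\gamma^{-1}(\tau-a\gamma p)^2+\gamma(1-a^2p^2).
\end{align*}
Both are at least $\gamma(1-a^2)$. The first attains this value only if $b=0$ and $\tau=a$. We integrate Proposition \ref{mink} to get the inequality, and Lemma \ref{rigid} shows that equality forces $M$ to be a round slice of radius $a$. On that slice $\gamma=1$ and $H=n/a$, so equality does hold.
\end{proof}

\begin{remark}
The restriction $|M|\ge\omega$ for $K=1$ marks the limit of the method. Our proof bounds $\E(M)$ from below by a tangent line of $\xi$, and the bound $\E(M)\ge c|M|-\Lambda\omega$ does not use the area of $M$. For $K=1$ and $R<1$ we would have $\Lambda<0$, and this bound fails on very small round slices. This is the Hawking--Page transition. For $|M|=\omega R^n$ with $R<1$, Theorem \ref{small} with $a=1$ gives \eqref{PI} up to the factor $2R/(1+R^2)$. With $a=R$ it gives \eqref{PI} itself for those $M$ which satisfy $\int_M\gamma H\,dA\ge n\omega R^{n-1}$.
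\end{remark}

\end{document}
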